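\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\de}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Regularity in calibrated geometry]{Optimal regularity for the Dirichlet problem in calibrated geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions of the Harvey-Lawson Dirichlet problem in special Lagrangian, associative, coassociative, Cayley and Lagrangian geometry are $C^{1,1}$ up to the boundary, which is optimal, and that the Lagrangian Monge-Amp\`ere equation has smooth solutions. The ambient manifold may have arbitrary curvature and torsion.
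\end{abstract}
\maketitle

\section{Introduction}

Krylov's Theorem \cite{K1} is the basic regularity result for degenerate Monge-Amp\`ere equations. On a smooth strictly pseudoconvex domain in $\mathbb C^m$, it shows that the maximal plurisubharmonic function with given smooth boundary values has bounded second derivatives. The equation solved by this function says that the smallest trace of its Hessian over all complex lines is zero.

Harvey-Lawson \cite{HL1,HL2} discovered that much of pluripotential theory survives when complex lines are replaced by other families of planes, above all those of calibrated geometry \cite{HL0}. Let $G\subset O(n)$ be a closed subgroup and $\G$ a $G$-orbit of $p$-planes in $\R^n$, with $0<p<n$. The classical cases are
\begin{equation}\label{list}
\begin{array}{ll}
G=SU(m),\ m\ge2: & \text{special Lagrangian planes,}\\
G=G_2: & \text{associative planes, or coassociative planes,}\\
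G=\mathrm{Spin}(7): & \text{Cayley planes,}\\
G=U(m): & \text{Lagrangian planes, or complex $k$-planes,}\\
G=O(n): & \text{all $p$-planes.}
\end{array}
\end{equation}
Write $\tr_\xi A$ for the trace of a symmetric form $A$ on a plane $\xi$, and put
$$\Gamma_\G=\{A\ |\ \tr_\xi A>0\text{ for all }\xi\in\G\}.$$

Let $\ov\Omega$ be a compact $n$-manifold with smooth boundary and a smooth $G$-structure. This gives a metric $g$, with Levi-Civita connection $\nabla$, and a copy of $\G$ at each point. We call $\Omega$ \emph{strictly $\G$-convex} if there is a smooth function $\rho$, positive in $\Omega$, with $\rho=0$ and $d\rho\ne0$ on $\de\Omega$, and with $-\nabla^2\rho\in\Gamma_\G$ on $\ov\Omega$. On such domains Harvey-Lawson \cite{HL2,HL4} solved the Dirichlet problem
\begin{equation}\label{dir}
\min_{\xi\in\G}\tr_\xi\nabla^2u=h\ \text{ in }\Omega,\qquad u=\vp\ \text{ on }\de\Omega,
\end{equation}
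in the viscosity sense. For $h=0$ the solutions are the $\G$-harmonic functions of their theory.

Their method gives continuous solutions. To our knowledge, it has remained open whether the solutions have bounded second derivatives in the first four geometries of \eqref{list}, other than the complex one, once the manifold is curved. We show that they do.

\begin{theorem}\label{main}
Let $(G,\G)$ be any of the pairs \eqref{list}, and let $\Omega$ be strictly $\G$-convex. If $\vp\in C^{3,1}(\ov\Omega)$ and $h\in C^{1,1}(\ov\Omega)$, then the viscosity solution of \eqref{dir} belongs to $C^{1,1}(\ov\Omega)$. For each pair there is an example, with $h=0$ and $\vp$ smooth, in which the solution is not in $C^2(\Omega)$.
\end{theorem}

We assume nothing about the curvature or the size of $\Omega$, and the $G$-structure need not be torsion-free.

In Lagrangian geometry there is also a polynomial operator, introduced in \cite{HL3}. If $\pm\lambda_1,\dots,\pm\lambda_m$ are the eigenvalues of the $J$-anti-invariant part of $A$, it is
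$$\mathrm M_{\rm Lag}(A)=\prod_{\pm\cdots\pm}\Big(\tfrac12\tr A\pm\lambda_1\pm\dots\pm\lambda_m\Big).$$
Continuous solutions of its Dirichlet problem are constructed in \cite{HL3,HL4}.

\begin{theorem}\label{main2}
Let $\ov\Omega$ be almost Hermitian of real dimension $2m$, and strictly $\G$-convex for the family $\G$ of Lagrangian planes. Given smooth functions $\vp$ and $\Psi>0$ on $\ov\Omega$, there is a unique $u\in C^\infty(\ov\Omega)$ with
$$\mathrm M_{\rm Lag}(\nabla^2u)=\Psi,\qquad\nabla^2u\in\Gamma_\G,\qquad u|_{\de\Omega}=\vp.$$
If only $\vp\in C^{3,1}$, $\Psi\ge0$ and $\Psi^{1/2^m}\in C^{1,1}$, then the viscosity solution is in $C^{1,1}(\ov\Omega)$.
\end{theorem}

Both results come from one \emph{a priori} estimate. For $V,e\in\R^n$ let $V\wedge e$ be the endomorphism $X\mapsto\la e,X\ra V-\la V,X\ra e$. Give $\mathfrak{so}(n)$ the inner product $\frac12\tr(S^TS')$, so that $\la S,V\wedge e\ra=\la Se,V\ra$. Let $\Pi$ be the orthogonal projection onto the Lie algebra $\g$ of $G$. We need two properties, which hold in all the cases \eqref{list}:
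\begin{enumerate}
\item[(G1)] The reflection in each $\xi\in\G$ normalizes $\g$.
\item[(G2)] $|\Pi(V\wedge e)|^2\ge\frac12$ whenever $V,e$ are orthonormal.
\end{enumerate}
Let $\Gamma\supset\Gamma_\G$ be an open convex $G$-invariant cone of symmetric forms, other than the whole space. Let $f\in C^\infty(\Gamma)\cap C(\ov\Gamma)$ be $G$-invariant, concave and homogeneous of degree one. Assume that $f>0$ and $Df$ is positive definite in $\Gamma$, that $f=0$ on $\de\Gamma$, and that $f(I)=1$.

\begin{theorem}\label{main3}
Assume {\rm(G1)} and {\rm(G2)}. Let $\ov\Omega$ be a compact manifold with boundary, with a $G$-structure and any torsion-free connection $\nabla$. Suppose that it has a defining function $\rho$ as above with $-\nabla^2\rho\in\Gamma$. For a symmetric $2$-tensor $\chi$, consider
\begin{equation}\label{eq}
f(\chi+\nabla^2u)=\psi,\qquad\chi+\nabla^2u\in\ov\Gamma,\qquad u|_{\de\Omega}=\vp.
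\end{equation}
\begin{enumerate}
\item[(a)] If the data are smooth and $\psi>0$ on $\ov\Omega$, there is a unique smooth solution, and
\begin{equation}\label{apriori}
\|u\|_{C^2(\ov\Omega)}\le C\big(\|\vp\|_{C^4}+\|\chi\|_{C^2}+\|\psi\|_{C^2}\big),
\end{equation}
with $C$ independent of the data, and in particular of $\inf\psi$.
\item[(b)] If $\vp\in C^{3,1}$, $\chi,\psi\in C^{1,1}$ and $\psi\ge0$, there is a unique continuous viscosity solution, and it lies in $C^{1,1}(\ov\Omega)$.
\end{enumerate}
\end{theorem}

Some comments on these results are in order.

\medskip\noindent
1. The hypothesis in \cite{HL2} is that $\de\Omega$ is strictly $\G$-convex and that there is a function $\phi$ with $\nabla^2\phi\in\Gamma_\G$ on $\ov\Omega$. This implies ours. Indeed we may assume $\phi<0$, and take for $-\rho$ a regularized maximum of $\delta\phi$ and $e^{-\Lambda d}-1$ near the boundary, extended by $\delta\phi$. Here $d$ is the distance to $\de\Omega$, $\Lambda$ is large and $\delta$ is small.

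\medskip\noindent
2. In Euclidean space, a pure second derivative of a solution is a subsolution of the linearized equation, up to harmless terms. This is the starting point of Caffarelli-Nirenberg-Spruck \cite{CNS}, Krylov \cite{K1,K2} and Ivochkina-Trudinger-Wang \cite{ITW}, and of the recent regularity theory for subequations of Pidaparthy-Rubinstein \cite{PR}. On a manifold, curvature produces errors as large as the Hessian itself, and torsion produces third order errors. These have been overcome for $O(n)$-invariant equations (see Guan \cite{Gu}) and for equations in the complex Hessian (see \cite{CTW,Chu,CM,CHZ}). The operators in Theorems \ref{main} and \ref{main2} are in general of neither kind.

\medskip\noindent
3. On an almost complex manifold, $\sqrt{-1}\de\ov\de u$ corresponds to the $J$-invariant part of the Hessian of a suitable torsion-free connection. So Theorem \ref{main3} also extends Krylov's Theorem, with general boundary values, to the strictly pseudoconvex almost complex domains studied by Pli\'s \cite{P}.

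\medskip\noindent
4. Quaternionic geometry is not covered. For $G=Sp(m)$ the constant in (G2) is $\frac14$. This matches the observation of Dinew-Sroka \cite{DS} that, for the quaternionic Monge-Amp\`ere equation, the good third order term is only half as large as one needs.

\medskip\noindent
{\bf Outline of the proof.} The main idea is taken from Chu-Tosatti-Weinkove \cite{CTW}, who built on \cite{P}. They apply the maximum principle to the logarithm of the largest eigenvalue of the \emph{real} Hessian. They then observe that the concavity of the equation and the convexity of the eigenvalue together cancel the bad third order term, although neither does so alone. Their computation depends on explicit formulas for the complex determinant.

We obtain the same cancellation from the group. As we move away from the maximum point, we turn the top eigenvector by an element of $\g$, in the manner of Krylov's quasiderivatives. Condition (G2) says that there is such an element of small enough norm (Lemma \ref{key}). The complex case of \cite{CTW} is borderline for this condition, and so are the Lagrangian and special Lagrangian cases.

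Section \ref{sec3} contains the lower order estimates. We avoid a separate gradient estimate by proving a Hessian bound that is linear in the gradient. The main work is in Section \ref{sec4}, where we measure the Hessian against a metric that is large in the normal direction near $\de\Omega$. This gives a ``weakly interior'' estimate. In Section \ref{sec5} we deduce from it the bound for the double normal derivative. The use of such weights, and the two steps of Section \ref{sec5}, follow the Euclidean scheme of \cite{K1,K2,ITW}. The exact symmetries used there are not available to us, and Lemma \ref{var} replaces them. The theorems are proved in Section \ref{sec6}.

\section{Basic results and notation}\label{sec2}

\begin{lemma}\label{examples}
All the pairs \eqref{list} satisfy {\rm(G1)} and {\rm(G2)}.
\end{lemma}
\begin{proof}
The case of $O(n)$ is trivial. The reflection in a complex or Lagrangian plane commutes or anticommutes with $J$, so it normalizes $\mathfrak u(m)$ and $\mathfrak{su}(m)$. Put $t=\la JV,e\ra$. For $\mathfrak u(m)$ we have $\Pi(V\wedge e)=\frac12(V\wedge e+JV\wedge Je)$, whose squared norm is $\frac12(1+t^2)$. Removing the component along $J$ gives $\frac12+(\frac12-\frac1m)t^2$ for $\mathfrak{su}(m)$.

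The reflection of the octonions in the quaternions is an automorphism, so it lies in $G_2\subset\mathrm{Spin}(7)$. Up to sign and conjugacy, it gives the reflections in associative, coassociative and Cayley planes. Both groups act transitively on orthonormal pairs. Hence $|\Pi(V\wedge e)|^2$ is the constant $\dim\g/\dim\mathfrak{so}(n)$, which is $\frac23$ or $\frac34$.
\end{proof}

From now on we assume (G1) and (G2). By (G2), no nonzero vector orthogonal to a unit vector $\nu$ is orthogonal to $\g\nu$. So $\g\nu=\nu^\perp$, and $G$ is transitive on the unit sphere. It follows that
\begin{equation}\label{onto}
\text{every vector $e$ equals $E^T\nu$ for some $E\in\g\oplus\R I$ with $|E|\le C|e|$.}
\end{equation}
It also follows that the $G$-average of a form $A$ is $\frac1n(\tr A)I$. Since $I\in\Gamma$ and $0\notin\Gamma$, we get
\begin{equation}\label{trace}
\tr A>0\quad\text{for all }A\in\Gamma.
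\end{equation}

Let $u$ be a smooth solution of \eqref{eq} with $\psi>0$. Replacing $\chi$ by $\chi+\nabla^2\vp$, we assume in Sections \ref{sec2}--\ref{sec5} that $u=0$ on $\de\Omega$. We rescale $\rho$ so that $-\nabla^2\rho-g\in\Gamma$. Tensors are identified using $g$, and gradients and norms are those of $g$. Write
$$H=\nabla^2u,\quad A=\chi+H,\quad\kappa=\frac1{\tr Df(A)},\quad F=\kappa\,Df(A),\quad Lv=\tr(F\nabla^2v).$$
Concavity and homogeneity give
\begin{equation}\label{support}
\tr(FA')\ge\kappa f(A')\quad\text{for }A'\in\ov\Gamma,\quad\text{with equality for }A'=A.
\end{equation}
In particular $\tr F=1$, $0<\kappa\le1$, and
\begin{equation}\label{Lrho}
1\le\ell:=-L\rho\le C.
\end{equation}

Let $\pi_\xi$ denote the orthogonal projection onto $\xi$. By \eqref{support}, $F$ lies in the dual cone of $\Gamma_\G$. Hence at each point it is a finite sum $F=\sum_jc_j\pi_{\xi_j}$ with $c_j>0$ and $\xi_j\in\G$. Take an orthonormal basis of each $\xi_j$ and multiply it by $\sqrt{c_j}$. This gives vectors $X_a$ with
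$$F=\sum_aX_a\otimes X_a,\qquad\sum_a|X_a|^2=1.$$
We write $\pi_a$ for the projection onto the plane that $X_a$ came from, and $\pi_a^\perp=I-\pi_a$. Put
$$|e|_F^2=\sum_a\la e,X_a\ra^2,\qquad\|H\|_F^2=\sum_a|HX_a|^2.$$
Since $0\le F\le I$, we have $|Fe|\le|e|_F\le|e|$ and $|FH|\le\|H\|_F$, where $|FH|$ is the Hilbert-Schmidt norm of the product.

The next lemma is the only place where we need (G1) and the value $\frac12$ in (G2).

\begin{lemma}\label{key}
Let $V$ be a unit vector and $q$ any vector. Put $S=-\Pi(V\wedge q)$ and $U_a=\pi_a^\perp SX_a$. Then
\begin{gather}
\sum_a\big(\la q,X_a\ra^2+4\la q,X_a\ra\la V,U_a\ra+2|U_a|^2\big)\le3|q|^2|V|_F^2,\label{key1}\\
\Big(\sum_a|U_a|^2\Big)^{1/2}\le|q|_F+|q||V|_F.\label{key2}
\end{gather}
\end{lemma}
\begin{proof}
Fix one plane $\xi=\xi_j$, with orthonormal basis $e_a$, and let $\top,\perp$ denote components along $\xi$ and $\xi^\perp$. Let $S^-$ be the part of $S$ that exchanges $\xi$ and $\xi^\perp$. By (G1), taking this part commutes with $\Pi$. So $S^-\in\g$ and
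$$S^-=S_0-\Pi(V^\top\wedge q^\perp),\qquad\text{where }S_0=-\Pi(V^\perp\wedge q^\top).$$
Thus $|S^--S_0|\le|q||V^\top|$ and $|S_0|\le|q^\top|$. Moreover
$$\sum_a|\pi_\xi^\perp Se_a|^2=|S^-|^2,\qquad\sum_a\la q,e_a\ra\la V,\pi_\xi^\perp Se_a\ra=\la S^-,V^\perp\wedge q^\top\ra=-\la S^-,S_0\ra.$$
The contribution of $\xi$ to the left side of \eqref{key1} is therefore $c_j$ times
$$|q^\top|^2-2|S_0|^2+2|S^--S_0|^2\le|q^\top|^2(1-|V^\perp|^2)+2|q|^2|V^\top|^2\le3|q|^2|V^\top|^2,$$
where we used (G2). Summing over $j$ gives \eqref{key1}. The bound $|S^-|\le|q^\top|+|q||V^\top|$ and Minkowski's inequality give \eqref{key2}.
\end{proof}

\section{Zero and first order estimates}\label{sec3}

We call a constant \emph{uniform} if it depends only on $\ov\Omega$, the $G$-structure, $\nabla$ and $\rho$. The letters $C$ and $c$, and the symbol $O(\cdot)$, refer to uniform positive constants.

Since $Lu=\kappa\psi-\tr(F\chi)$, the maximum principle and \eqref{Lrho} give
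\begin{equation}\label{zero}
|u|\le C(\sup|\chi|+\sup\psi)\rho.
\end{equation}
The equation is homogeneous in $(u,\chi,\psi)$. Until the end of Section \ref{sec5} we normalize these by
\begin{equation}\label{normal}
\sup|du|+\|\chi\|_{C^2}+\|\psi\|_{C^2}=1,
\end{equation}
and our goal is to prove that $|H|\le C$.

We begin by differentiating the equation. Fix a connection $D$ preserving the $G$-structure, and put $\Theta_V=\nabla_V-D_V$. Let $x\in\Omega$, $V\in T_x\Omega$, $S\in\g$ and $r\in\R$. Let $\gamma$ be the $\nabla$-geodesic with $\gamma'(0)=V$, and identify the tangent spaces along $\gamma$ by $\nabla$-parallel transport. Then $D$-parallel transport is a curve of matrices $R(t)$ with
$$R(0)=I,\qquad R'(0)=\Theta_V,\qquad|R''(0)|\le C|V|^2.$$
Define
\begin{equation}\label{Xt}
X_a(t)=(1+rt)R(t)e^{tS}e^{-tP_a}X_a,
\end{equation}
where either all $P_a=0$, or $P_a=\pi_aS\pi_a$ for all $a$.

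The factors $e^{-tP_a}$ rotate each plane $\xi_j$ within itself, so they do not change $\sum X_a\otimes X_a$. The map $R(t)e^{tS}$ preserves the $G$-structure, and hence $f$. So \eqref{support} gives
\begin{equation}\label{master}
\sum_aA_{\gamma(t)}\big(X_a(t),X_a(t)\big)\ge\kappa(x)(1+rt)^2\psi(\gamma(t)),\quad\text{with equality at }t=0.
\end{equation}
The first derivatives of the two sides agree at $t=0$. Taking $P_a=0$, and first $V=0$ and then $S=0$, $r=0$, we obtain
\begin{gather}
|\tr(FHE)|\le C|E|\quad\text{for }E\in\g\oplus\R I,\label{inv}\\
|\tr(F\nabla_VH)|\le C|V|(1+|FH|).\label{first}
\end{gather}
Since $\nabla$ is torsion-free and $|du|\le1$, the tensor $\nabla H$ is totally symmetric up to a bounded error. Hence \eqref{first} implies
\begin{equation}\label{LW}
|L(Wu)|\le C(1+|FH|)
\end{equation}
for any fixed smooth vector field $W$. It also implies
\begin{equation}\label{Lgrad}
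L|du|^2\ge2\|H\|_F^2-C(1+\|H\|_F)\ge\|H\|_F^2-C.
\end{equation}

Fix a collar $\Omega_0=\{\rho\le\rho_0\}$ on which $d\rho\neq0$. On $\Omega_0$ let $\nu=\nabla\rho/|\nabla\rho|$, and let $\pi'$ be the projection onto $\ker d\rho$. Choose vector fields $T_i$ tangent to the level sets of $\rho$ with $\sum T_i\otimes T_i=\pi'$, and put
$$\zeta=\sum_i(T_iu)^2.$$
The use of this function in barriers is classical (cf. \cite{ITW,Gu}).

\begin{lemma}\label{tang}
On $\Omega_0$ we have
\begin{equation}\label{Lzeta}
L\zeta\ge c|FH|^2-C,\qquad|T_iu|\le C\rho.
\end{equation}
On $\de\Omega$ we have $|HV|\le C|V|$ for every $V$ tangent to $\de\Omega$.
\end{lemma}
\begin{proof}
We have $\tr(FHE)=\la FH\nu,E^T\nu\ra+\tr(FH\pi'E)$. By \eqref{onto} and \eqref{inv}, this gives $|FH\nu|\le C(1+|FH\pi'|)$. Hence
$$|FH|^2\le C+C|FH\pi'|^2\le C+C\sum_i|HT_i|_F^2.$$
Since $\nabla(T_iu)=HT_i+O(1)$, it follows from \eqref{LW} that
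$$L\zeta\ge\sum_i|HT_i|_F^2-C(1+|FH|)\ge c|FH|^2-C.$$

For a large uniform $C'$, the functions $\pm T_iu+\zeta-C'\rho$ are therefore strict subsolutions of $L$, and they are nonpositive on $\de\Omega_0$. So $|T_iu|\le C'\rho$. At the boundary this bounds $d(T_iu)$, and hence $HT_i$.
\end{proof}

\section{Second order estimate}\label{sec4}

Put $M=\sup_{\de\Omega}|H|$, and write $\rho_V=d\rho(V)$. We denote by $C_\ve$ a constant that is uniform apart from its dependence on $\ve$.

\begin{proposition}\label{weak}
There is a uniform $\alpha\in(0,\frac12]$ with the following property. For every $\ve\in(0,1]$, setting $\sigma=\rho+\ve$, we have
\begin{equation}\label{weakest}
H(V,V)\le N_\ve\,\sigma^{-\alpha}\big(\sigma|V|^2+\rho_V^2\big)\quad\text{on }T\ov\Omega,\qquad\text{where }N_\ve=C_\ve+C\ve^\alpha M.
\end{equation}
\end{proposition}

We will apply the maximum principle on the tangent bundle. Fix $x\in\Omega$, a unit vector $V\in T_x\Omega$, and vectors $Y_a\in T_x\Omega$. Consider the curves
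$$t\mapsto(\gamma_a(t),V+tY_a),$$
where $\gamma_a$ is the $\nabla$-geodesic with velocity $X_a$, and vectors are parallel transported along it. For a function $\Phi$ on $T\Omega$, let $\dot\Phi_a$ and $\ddot\Phi_a$ be its derivatives along these curves at $t=0$, and set
$$\LL\Phi=\sum_a\ddot\Phi_a.$$
On functions of $x$ alone, $\LL=L$. At a local maximum of $\Phi$ we have $\LL\Phi\le0$ for every choice of the $Y_a$. The next lemma describes the choices for which all third order terms disappear.

\begin{lemma}\label{var}
Let $S\in\g$, $r\in\R$ and $w=1+|S|+|r|$. There are uniform constants $C$ and $C_0$ such that:
\begin{enumerate}
\item[(i)] if $Y_a=(\Theta_V+r+S)X_a$, then
$$\LL\big(H(V,V)\big)\ge-Cw^2(1+|FH|)-C_0|HV|;$$
\item[(ii)] if $Y_a=(\Theta_V+r+\pi_a^\perp S)X_a$, then
$$\LL\big(H(V,V)\big)\ge-Cw^2(1+\|H\|_F)-C_0|HV|.$$
\end{enumerate}
\end{lemma}
\begin{proof}
In \eqref{Xt} take $P_a=0$ in case (i), and $P_a=\pi_aS\pi_a$ in case (ii). Then $X_a'(0)=Y_a$. Compare second derivatives in \eqref{master}, and replace $A$ by $H$ using \eqref{normal}. This gives
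\begin{multline}\label{second}
\sum_a\Big((\nabla^2_{V,V}H)(X_a,X_a)+4(\nabla_VH)(X_a,Y_a)+2H(Y_a,Y_a)\Big)\\
\ge-Cw^2-2\sum_aH(X_a,X_a''(0)).
\end{multline}
In case (i), $X_a''(0)=QX_a$ for a single matrix $Q=O(w^2)$, so the last sum is $O(w^2|FH|)$. In case (ii), $|X_a''(0)|\le Cw^2|X_a|$, so it is $O(w^2\|H\|_F)$.

On the other hand,
$$\LL\big(H(V,V)\big)=\sum_a\Big((\nabla^2_{X_a,X_a}H)(V,V)+4(\nabla_{X_a}H)(V,Y_a)+2H(Y_a,Y_a)\Big).$$
If $\mathrm{Rm}$ denotes the curvature of $\nabla$, the Ricci identities give
\begin{align*}
(\nabla_VH)(X,Y)={}&(\nabla_XH)(V,Y)+O(|X||Y|),\\
(\nabla^2_{V,V}H)(X,X)={}&(\nabla^2_{X,X}H)(V,V)-2H(V,\mathrm{Rm}(V,X)X)\\
&-2H(X,\mathrm{Rm}(V,X)V)+O(|X|^2).
\end{align*}
After summing over $X=X_a$, the two curvature terms are $O(|HV|)$ and $O(|FH|)$ respectively. The lemma now follows from \eqref{second}.
\end{proof}

We will compare $H$ with a metric of the form
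$$B=\sigma^{-\alpha}\tilde B,\qquad\tilde B(V,V)=b(\sigma)|V|^2+K\rho_V^2.$$
We regard $B$ and $\tilde B$ both as functions on $T\ov\Omega$ and as endomorphisms, so that $\tilde BV=bV+K\rho_V\nabla\rho$. Put $\bar\sigma=1+\max\rho$.

\begin{lemma}\label{barrier}
There are uniform constants $K,c>0$ and $\alpha\in(0,\frac12]$, and a fixed smooth function $b$ on $(0,\bar\sigma]$ with $0<b\le C\sigma$, for which the following holds. For every $\ve\in(0,1]$, every $x\in\Omega$ and every unit vector $V$ at $x$, one can choose $S$ and $r$ with $w\le C_\ve$ so that, for $Y_a$ as in Lemma \ref{var}(ii),
\begin{equation}\label{bar}
\sigma^\alpha\big(\LL B+C_0|BV|\big)\le-c+C_\ve\theta,\qquad\text{where }\theta=|\tilde BV|_F.
\end{equation}
\end{lemma}
\begin{proof}
Write $Y_a=U_a+\Theta_VX_a$, and put
$$\rho_a=d\rho(X_a),\qquad s^2=\sum_a\rho_a^2,\qquad z^2=\sum_a|U_a|^2.$$
Along the $a$-th curve we have
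\begin{align*}
(|V|^2)^{\cdot}&=2\la V,U_a\ra+O(|X_a|),&(|V|^2)^{\cdot\cdot}&=2|U_a|^2+O(|X_a||U_a|+|X_a|^2),\\
(\rho_V)^{\cdot}&=d\rho(U_a)+O(|X_a|),&(\rho_V)^{\cdot\cdot}&=2\nabla^2\rho(X_a,U_a)+O(|X_a|^2).
\end{align*}
Hence there is a uniform $C_1$ such that, for any positive increasing $b$,
\begin{equation}\label{Lb}
\LL(b|V|^2)\le-b'+b''s^2+4b'\sum_a\rho_a\la V,U_a\ra+2bz^2+C_1(b's+bz+b).
\end{equation}

Let $\Lambda=1+4(C_0+C_1+C_1^2)$, so that $1+\Lambda s^2-2C_1s\ge\frac12$ for all $s$. Choose $\delta\in(0,1)$ with $1-e^{-\Lambda\delta}\le\frac14e^{-\Lambda\bar\sigma}$. Choose a smooth nonincreasing function $k\ge e^{\Lambda\bar\sigma}$ on $(0,\bar\sigma]$ which equals $(1-e^{-\Lambda\sigma})^{-1}$ on $(0,\delta]$. Define $b=e^\eta$ by
$$\eta'=\Lambda e^{-\Lambda\sigma}k(\sigma),\qquad b=1-e^{-\Lambda\sigma}\ \text{ on }(0,\delta].$$
Then
\begin{equation}\label{eta}
\eta'\ge\Lambda,\qquad\eta''\le-\Lambda\eta'\qquad\text{on }(0,\bar\sigma].
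\end{equation}
The function $b$ is now fixed, and uniform constants may depend on it. They will not depend on $K\le1$ and $\alpha\le\frac12$, which we choose at the end. There are two cases.

\medskip\noindent
{\bf Case 1.} Assume that $\sigma(x)\ge\delta$.

Take $r=0$ and $S=-\Pi(V\wedge q)$, where $q=\eta'\nabla\rho$. Then $|q|\le C$ and $|q|_F=\eta's$. Divide \eqref{Lb} by $b$, and use $b''/b=\eta''+(\eta')^2$. The terms that are quadratic in $(q,U_a)$ are exactly the left side of \eqref{key1}. So Lemma \ref{key} and \eqref{eta} give
$$b^{-1}\LL(b|V|^2)\le-\eta'(1+\Lambda s^2-2C_1s)+C_1+C|V|_F.$$
Since $C_0+C_1\le\eta'/4$, it follows that
$$\LL(b|V|^2)+C_0b\le-\tfrac14b'+C|V|_F.$$
In this range $b'\ge\Lambda b(\delta)$ and $|V|_F\le(\theta+CK)/b(\delta)$. As $\sigma\ge\delta$ and $S$ is bounded, the remaining terms on the left of \eqref{bar} are $O(K+\alpha)$. Thus \eqref{bar} holds when $K$ and $\alpha$ are small.

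\medskip\noindent
{\bf Case 2.} Assume that $\sigma(x)\le\delta$.

Here $b''=-\Lambda b'$, $\Lambda b\le b'$, $b\le\Lambda\sigma$ and $b'\ge\frac34\Lambda$. Take $S=0$ and $r=K\rho_V/b$. Then $|r|\le C_\ve$, $U_a=rX_a$ and $\tilde BV=b(V+r\nabla\rho)$. We write $O_\ve(\theta)$ for a term bounded by $C_\ve\theta$. Since $|V+r\nabla\rho|_F=\theta/b$ and $\theta\le C$, we have
\begin{equation}\label{kernel}
\sum_a\rho_a\la V,X_a\ra=-rs^2+O_\ve(\theta),\qquad r^2s^2\le1+O_\ve(\theta).
\end{equation}
So the third term on the right of \eqref{Lb} is at most $O_\ve(\theta)$. Using $C_1|r|\le r^2+C_1^2$, we get
\begin{align*}
\LL(b|V|^2)+C_0b&\le-\tfrac12b'+3br^2+(C_0+C_1+C_1^2)b+O_\ve(\theta)\\
&\le-\tfrac14b'+3br^2+O_\ve(\theta).
\end{align*}
Next, by \eqref{Lrho}, \eqref{kernel} and $K\rho_V=br$,
\begin{align*}
\LL(K\rho_V^2)&=2K\sum_a\big(r\rho_a+O(|X_a|)\big)^2+2K\rho_V\big(-2r\ell+O(1)\big)\\
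&\le-4br^2+CK+O_\ve(\theta).
\end{align*}
Adding these and using $|\tilde BV|\le b+CK$, we obtain
\begin{equation}\label{LBt}
\LL\tilde B+C_0|\tilde BV|\le-\tfrac14b'-br^2+CK+O_\ve(\theta).
\end{equation}

It remains to include the weight $\sigma^{-\alpha}$. We have
$$\sigma^\alpha\LL B-\LL\tilde B=-\frac{2\alpha}\sigma\sum_a\rho_a\dot{\tilde B}_a+\alpha\tilde B\Big(\frac\ell\sigma+(1+\alpha)\frac{s^2}{\sigma^2}\Big).$$
Here $\tilde B=b+b^2r^2/K$ and
$$\dot{\tilde B}_a=b'\rho_a+2r\la\tilde BV,X_a\ra+O\big(b(1+|r|)|X_a|\big).$$
By \eqref{kernel}, $\sum_a\rho_a\dot{\tilde B}_a\ge b's^2-Cb-C_\ve\theta$. Using $b\le\Lambda\sigma$ and \eqref{kernel} once more,
$$\sigma^\alpha\LL B-\LL\tilde B\le\frac{\alpha s^2}\sigma\big((1+\alpha)\Lambda-2b'\big)+\frac{C\alpha}K(1+br^2)+O_\ve(\theta).$$
The first term on the right is nonpositive, because $\alpha\le\frac12$ and $b'\ge\frac34\Lambda$. Now choose $K$ small, and then $\alpha$ small compared with $K$. Together with \eqref{LBt}, this proves \eqref{bar}.
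\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
Let $\Phi=H(V,V)+|du|^2|V|^2$, and let $N$ be the maximum of $\Phi/B$ over all unit vectors. Since $b\le C\sigma$, it suffices to show that $N\le C_\ve+C\ve^\alpha M$. We may assume $N\ge1$. Let the maximum be attained at $(x,V)$.

Suppose first that $x\in\de\Omega$. By Lemma \ref{tang} we have $\Phi\le C+CM\rho_V^2$. Also $B=\ve^{-\alpha}(b(\ve)+K\rho_V^2)$. The required bound follows.

Suppose next that $x\in\Omega$. The function $\Phi-NB$ is nonpositive on $T\Omega$ and vanishes at $(x,V)$. Differentiating along the fiber gives $HV+|du|^2V=NBV$. Hence
\begin{equation}\label{fiber}
|HV|\le N|BV|+1,\qquad\|H\|_F\ge|HV|_F\ge N\sigma^{-\alpha}\theta-1.
\end{equation}
Choose $S$ and $r$ as in Lemma \ref{barrier}, so that $w\le C_\ve$. By \eqref{Lgrad},
$$\LL(|du|^2|V|^2)\ge\|H\|_F^2-C_\ve(1+\|H\|_F).$$
Combining this with Lemma \ref{var}(ii) and \eqref{fiber}, we get
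$$N\LL B\ge\LL\Phi\ge\tfrac12\|H\|_F^2-C_0|HV|-C_\ve\ge\tfrac14N^2\sigma^{-2\alpha}\theta^2-C_0N|BV|-C_\ve.$$
Multiply by $\sigma^\alpha/N$ and apply \eqref{bar}. This yields
$$c\le C_\ve\theta-\tfrac14N\sigma^{-\alpha}\theta^2+\frac{C_\ve}N\le\frac{C_\ve'}N.$$
So $N$ is bounded by a constant depending only on $\ve$ and the background data.
\end{proof}

\section{Boundary estimate}\label{sec5}

Here we bound $M$. Fix $\ve\in(0,1]$. Increasing $C_\ve$, we may assume that $N_\ve\ge1/\ve$. On the collar $\Omega_0$ define
$$Z=\frac{\nabla\rho}{|\nabla\rho|^2},\qquad v=Zu,\qquad H'(V,V)=H(V,V)-v\,\nabla^2\rho(V,V)\quad\text{for }V\in\ker d\rho.$$
On $\de\Omega$ we have $u=0$ and $du=v\,d\rho$, so $H'=0$ there.

\begin{lemma}\label{semi}
On $\Omega_0$ we have $H'(V,V)\le CN_\ve\,\rho|V|^2$ for all $V\in\ker d\rho$.
\end{lemma}
\begin{proof}
Let $\beta=1-e^{-\Lambda_1\rho}$ and $N=C'N_\ve$, where the uniform constants $\Lambda_1$ and $C'$ will be chosen in that order. Let $\mu_0$ be the maximum of $H'(V,V)+\zeta-N\beta$ over unit vectors $V\in\ker d\rho$ on $\Omega_0$. It suffices to show that $\mu_0\le0$.

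Suppose that $\mu_0>0$, attained at $(x,V)$. The quantity vanishes on $\de\Omega$. By \eqref{weakest} it is negative on $\{\rho=\rho_0\}$ if $C'$ is large. So $x$ is an interior point of $\Omega_0$. Put $\mu=N\beta+\mu_0-\zeta$. Then $H'(V,V)-\mu|V|^2$ is nonpositive on $\ker d\rho$ and vanishes at $(x,V)$. In particular $H(V,V)\ge-C$ at $x$.

We claim that at $x$
\begin{equation}\label{HV}
|HV|\le CN_\ve,\qquad\text{and hence}\qquad|\mu|\le CN_\ve.
\end{equation}
Indeed, the form $Q=N_\ve\sigma^{-\alpha}(\sigma g+d\rho\otimes d\rho)-H$ is nonnegative by \eqref{weakest}. By \eqref{trace} we have $\tr Q\le CN_\ve\sigma^{-\alpha}$. Since $\rho_V=0$ and $N_\ve\ge1/\ve$, we also have $Q(V,V)\le CN_\ve\sigma^{1-\alpha}$. Therefore
$$|QV|^2\le(\tr Q)\,Q(V,V)\le CN_\ve^2\sigma^{1-2\alpha}\le CN_\ve^2.$$
As $HV=N_\ve\sigma^{1-\alpha}V-QV$, this proves \eqref{HV}.

By \eqref{onto} there is a uniformly bounded $E\in\g\oplus\R I$ such that
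$$\nabla^2\rho(X,V)+d\rho\big((\Theta_V+E)X\big)=0\quad\text{for all }X\in T_x\Omega.$$
Put $Y_a=(\Theta_V+E)X_a$. Then $d\rho(V+tY_a)$ vanishes to second order along $\gamma_a$. So
$$V_a(t)=V+tY_a-d\rho(V+tY_a)Z$$
is a curve in $\ker d\rho$ with $V_a'(0)=Y_a$ and $V_a''(0)=O(|X_a|^2)$. We differentiate twice along these curves at $t=0$.

First, by Lemma \ref{var}(i) and \eqref{HV},
$$\sum_a\big(H(V_a,V_a)\big)^{\cdot\cdot}\ge-C(1+|FH|+|HV|)\ge-C|FH|-CN_\ve.$$
For the other terms, note that $Y_a$ is a fixed bounded linear function of $X_a$. So the first derivatives of $\nabla^2\rho(V_a,V_a)$ and of $|V_a|^2$ have the form $\la e,X_a\ra$, with $e$ bounded and independent of $a$. Also $|F\nabla v|+|F\nabla\zeta|\le C(1+|FH|)$. Hence \eqref{LW} gives
$$\Big|\sum_a\big(v\,\nabla^2\rho(V_a,V_a)\big)^{\cdot\cdot}\Big|\le C(1+|FH|).$$
Finally, writing $s=|\nabla\rho|_F$ and using \eqref{Lrho}, \eqref{Lzeta} and \eqref{HV},
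\begin{align*}
\sum_a\big(\mu|V_a|^2\big)^{\cdot\cdot}&\le L\mu+C|F\nabla\mu|+C|\mu|\\
&\le-N\beta'(1+\Lambda_1s^2-Cs)-c|FH|^2+C|FH|+CN_\ve.
\end{align*}
The constants here do not depend on $\Lambda_1$ or $C'$. Choose $\Lambda_1$ so that $1+\Lambda_1s^2-Cs\ge\frac12$ for all $s$. Then
$$0\ge\sum_a\big(H'(V_a,V_a)-\mu|V_a|^2\big)^{\cdot\cdot}\ge\tfrac12C'N_\ve\,\beta'(\rho_0)-CN_\ve.$$
This is a contradiction for large $C'$.
\end{proof}

\begin{proposition}\label{hess}
Under the normalization \eqref{normal}, we have $|H|\le C$ on $\ov\Omega$.
\end{proposition}
\begin{proof}
Fix $x_0\in\de\Omega$. Take coordinates $y$ on $\de\Omega$, centered at $x_0$ and defined on a ball $\{|y|\le r_0\}$ of uniform size. Extend them by the flow of $Z$ to coordinates $(y,\rho)$, so that $Z=\de_\rho$.

Let $T$ be a constant unit combination of the $\de/\de y^i$. Since $TT\rho=0$, the field $T'=\nabla_TT+\nabla^2\rho(T,T)Z$ is tangent to the level sets of $\rho$. By Lemmas \ref{semi} and \ref{tang},
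$$TTu=H'(T,T)+T'u\le CN_\ve\rho,\qquad|Tu|\le C\rho.$$
Dividing by $\rho$ and letting $\rho\to0$ gives $TTv\le CN_\ve$ and $|Tv|\le C$ on $\de\Omega$. Hence
$$v(y,0)\le v(x_0)+\de_yv(x_0)\cdot y+CN_\ve|y|^2.$$

On $\{|y|\le r_0,\ \rho\le\rho_0\}$ consider the function
$$v-v(x_0)-\de_yv(x_0)\cdot y+\zeta-N_\ve\big(C_2|y|^2+C_3\rho\big).$$
Choose $C_2$ large and then $C_3$ much larger, both uniform. The function is then nonpositive on the boundary of this region. By \eqref{Lrho}, \eqref{LW} and \eqref{Lzeta}, it is a strict subsolution of $L$. So it is nonpositive throughout, and it vanishes at $x_0$. Since $\zeta=O(\rho^2)$, we get $Zv(x_0)\le C_3N_\ve$. That is, $H(Z,Z)\le CN_\ve$ at $x_0$.

The other components of $H$ at $x_0$ are bounded by Lemma \ref{tang}, and then $H(Z,Z)\ge-C$ by \eqref{trace}. We conclude that
$$M\le CN_\ve\le C_\ve+C\ve^\alpha M.$$
Choosing $\ve$ small and uniform gives $M\le C$. Now \eqref{weakest} with $\ve=1$ shows that $H\le Cg$ on $\ov\Omega$, and \eqref{trace} gives the lower bound.
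\end{proof}

\section{Completion of the proofs of the Main Theorems}\label{sec6}

\begin{proof}[Proof of Theorem \ref{main3}]
(a) Reduce to $\vp=0$ as before. Undoing the normalization \eqref{normal}, Proposition \ref{hess} says that
$$\sup|\nabla^2u|\le C\big(\sup|du|+\|\chi\|_{C^2}+\|\psi\|_{C^2}\big).$$
For any $\delta>0$ we have $\sup|du|\le\delta\sup|\nabla^2u|+C_\delta\sup|u|$. Together with \eqref{zero}, this proves \eqref{apriori}.

For existence, let $\underline u$ be a large negative multiple of $\rho$, so that $\chi+\nabla^2\underline u\in\Gamma$. Use the continuity method with right sides
$$\psi_t=t\psi+(1-t)f(\chi+\nabla^2\underline u).$$
The linearization is elliptic with no zero order term, which gives openness. By \eqref{apriori}, and since $f=0$ on $\de\Gamma$ while $\psi_t$ has a positive lower bound, the forms $\chi+\nabla^2u_t$ stay in a compact subset of $\Gamma$. So the equation is concave and uniformly elliptic along the path. The Evans-Krylov estimates up to the boundary and Schauder theory \cite[Chapters 6 and 17]{GT} give closedness and smoothness. Uniqueness is a special case of (b).

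(b) We recall the definition of a viscosity solution $u$. If a $C^2$ function $\phi$ touches $u$ from above, then $A'=\chi+\nabla^2\phi$ lies in $\ov\Gamma$ and $f(A')\ge\psi$ at the contact point. If it touches from below, then either $A'\notin\Gamma$ or $f(A')\le\psi$.

Choose smooth data $\vp_j,\chi_j$ and $\psi_j>0$ that converge uniformly to the given data and are bounded in $C^4$, $C^2$ and $C^2$ respectively. Let $u_j$ be the solutions from (a). By \eqref{apriori}, a subsequence converges in $C^1$ to a function in $C^{1,1}(\ov\Omega)$. This limit is a viscosity solution, by the usual stability under uniform limits.

Now let $u$ be any continuous viscosity solution. Choose $\delta_j\to0$ with $\delta_j>\sup|\chi_j-\chi|+\sup|\psi_j-\psi|$. The forms
$$Q_\pm=-\delta_j\nabla^2\rho\pm(\chi_j-\chi)$$
lie in $\Gamma$ and satisfy $f(Q_\pm)>\sup|\psi_j-\psi|$. Recall that $f$ is superadditive on $\ov\Gamma$. At an interior maximum of $u-u_j-\delta_j\rho$ we would have $\psi_j\ge\psi+f(Q_+)$. At an interior minimum of $u-u_j+\delta_j\rho$ we would have $\psi\ge\psi_j+f(Q_-)$. Both are impossible, so
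$$|u-u_j|\le\delta_j\rho+\sup|\vp-\vp_j|.$$
Thus $u=\lim u_j$, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (G1) and (G2) hold by Lemma \ref{examples}. Let $d\xi$ be the invariant probability measure on $\G$, and let $k=\dim\G$. This is positive, since the identity component of $G$ is transitive on the sphere. On $\Gamma=\Gamma_\G$ define
$$f(A)=\frac1p\Big(\int_\G(\tr_\xi A)^{-k}\,d\xi\Big)^{-1/k}.$$
This function is smooth, invariant and homogeneous of degree one. It is concave by the reverse Minkowski inequality. Its derivative is positive definite because every vector lies in some plane of $\G$.

If $A\in\de\Gamma$, then the nonnegative smooth function $\xi\mapsto\tr_\xi A$ vanishes to second order at some point, and the integral diverges. By Fatou's lemma, $f$ extends continuously by zero to $\de\Gamma$. With $\chi=-hg/p$ and $\psi=0$, the viscosity solutions of \eqref{eq} are exactly those of \eqref{dir}. So Theorem \ref{main3}(b) gives the regularity.

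For optimality we adapt an example of Gamelin-Sibony \cite{GS}. Take distinct planes $\xi_1,\xi_2\in\G$ in flat $\R^n$, and put $\phi_i(x)=\operatorname{dist}(x,\xi_i)^2-1$. Let $\Omega$ be the quotient of $\{\phi_1+\phi_2<0\}$ by a lattice in $\xi_1\cap\xi_2$. Its closure is compact. The Hessian of $\phi_1+\phi_2$ is nonnegative, and its kernel $\xi_1\cap\xi_2$ has dimension less than $p$. So $\Omega$ is strictly $\G$-convex. Let
$$u=\max(\phi_1,0)^2+\max(\phi_2,0)^2.$$
On $\de\Omega$ this equals the smooth function $\phi_1^2$. It is convex, and near each interior point one of the two summands vanishes, so that $u$ is locally constant along $\xi_1$ or along $\xi_2$. Hence $u$ solves \eqref{dir} with $h=0$. It is not $C^2$ at the points of $\xi_2$ where $\phi_1=0$, and these lie in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By \cite{HL3}, $\mathrm M_{\rm Lag}$ is a $U(m)$-invariant polynomial of degree $2^m$, hyperbolic with respect to $I$, whose G\aa rding cone is $\Gamma=\Gamma_\G$. By G\aa rding's theorem \cite{Ga}, the function $f=m^{-1}\mathrm M_{\rm Lag}^{1/2^m}$ is concave on $\Gamma$. It vanishes on $\de\Gamma$, and $f(I)=1$.

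It remains to check that $Df$ is positive definite. Let $P=V\otimes V\neq0$ and $A\in\Gamma$. Since $P\in\ov\Gamma$, the concave function $t\mapsto f(A+tP)$ is nondecreasing for $t\ge0$. If its derivative at $0$ vanished, it would be constant for $t\ge0$. The polynomial $\mathrm M_{\rm Lag}(A+tP)$ would then be constant for all real $t$. So the whole line $A+tP$ would lie in $\Gamma$, contradicting \eqref{trace}. Both assertions now follow from Lemma \ref{examples} and Theorem \ref{main3}.
\end{proof}

\end{document}
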